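\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[On the conjecture of Belfiore and Sol\'e]{On the conjecture of Belfiore and Sol\'e for extremal, typical and optimal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belfiore and Sol\'e conjectured that the secrecy function of a unimodular lattice is largest at the point $1$. We prove this for all extremal even unimodular lattices, for all extremal odd unimodular lattices of dimension at least $216$, for all but an exponentially small proportion of the mass of each genus, and for the lattices of largest secrecy gain in every dimension. These results come from one criterion: the conjecture holds for an $n$-dimensional unimodular lattice whose theta function is at most $1+n/12$ at the point $1$. We also verify the conjecture in all dimensions up to $32$. The general case remains open.
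\end{abstract}

\maketitle

\section{Introduction}

In lattice coding for the Gaussian wiretap channel, the eavesdropper's chance of decoding correctly is controlled by the theta function
\[
\Theta_\Lambda(y)=\sum_{v\in\Lambda}e^{-\pi\|v\|^2y},\qquad y\in\mathbb R_+,
\]
of a lattice $\Lambda$. For a unimodular lattice $\Lambda$ of dimension $n$, that is, an integral lattice of determinant $1$, Belfiore and Oggier \cite{BO} proposed to compare this with the theta function of the cubic lattice. Writing $\vartheta_3=\Theta_{\mathbb Z}$, the secrecy function and the secrecy gain of $\Lambda$ are
\[
\Xi_\Lambda(y)=\frac{\vartheta_3^n(y)}{\Theta_\Lambda(y)}
\qquad\text{and}\qquad
\chi_\Lambda=\sup_{y\in\mathbb R_+}\Xi_\Lambda(y).
\]
Poisson summation gives $\Xi_\Lambda(1/y)=\Xi_\Lambda(y)$, and Belfiore and Sol\'e \cite{BS} conjectured that $\chi_\Lambda=\Xi_\Lambda(1)$; see also \cite{OSB}.

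Ernvall-Hyt\"onen \cite{EH} reduced the question for any single lattice to the study of a polynomial, and in this way settled it for the known extremal even unimodular lattices, whose dimensions are at most $80$. Lin and Oggier \cite{LO} treated the dimensions up to $23$, and Pinchak \cite{Pinchak} gave further families of examples.

A companion question of Regev and Stephens-Davidowitz \cite{RSD} asks, in the unimodular case, whether $\Xi_\Lambda\geqslant1$ everywhere. Bollauf and Lin \cite{BL} related the two problems. Both have a positive answer for $\Lambda$ if $\Xi_\Lambda$ decreases in $\left[1,\infty\right[$. Kominers proved the inequality $\Xi_\Lambda\geqslant1$ in dimensions up to $32$ \cite{K1} and for the lattices built from binary self-dual codes \cite{K2}. Shi, Dai and Sol\'e \cite{SDS} proved it for extremal lattices and obtained several averaged versions. This inequality does not locate the maximum of $\Xi_\Lambda$.

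We will show that $\Xi_\Lambda$ is strictly decreasing in $\left[1,\infty\right[$ as soon as
\[
\Theta_\Lambda(1)\leqslant1+\frac n{12}.
\]
Since this condition involves only one value of the theta function, it can be checked in all dimensions at once. It yields the conjecture for every extremal even unimodular lattice, and for every unimodular lattice of minimal norm at least $(n+12)/4\pi$. It also shows that, in each genus, the possible counterexamples carry at most the proportion $10\,(e/4)^{n/4}$ of the mass, and that no counterexample has the largest secrecy gain. Thus the usual procedure of looking for the best lattice by minimizing $\Theta_\Lambda(1)$ gives the right answer in every dimension. We do not prove the conjecture for all unimodular lattices: beyond dimension $32$, our method says nothing when $\Theta_\Lambda(1)$ is much larger than $n$.

The basic inequality is derived in Section \ref{inequality}, and it is turned into the above criterion in Section \ref{conjecture}. Section \ref{small} deals with the dimensions up to $32$. Extremal lattices are the subject of Section \ref{extremal}, and typical and optimal lattices that of Section \ref{typical}. Two estimates for $\vartheta_3$ used along the way are proved in Section \ref{technical}.

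\section{A differential inequality}\label{inequality}

Throughout, $\Lambda$ is a unimodular lattice of dimension $n\in\mathbb Z_+$, and the norm of a vector $v$ means $\|v\|^2$. We separate the origin from the rest of the lattice by setting
\[
\varphi(y)=\Theta_\Lambda(y)-1
\qquad\text{and}\qquad
\rho(y)=-\frac{\varphi'(y)}{\varphi(y)}
\]
for $y\in\mathbb R_+$. Then $\rho(y)$ is the mean of $\pi\|v\|^2$ over the nonzero vectors $v\in\Lambda$, weighted by $e^{-\pi\|v\|^2y}$, and $-\rho'(y)$ is the corresponding variance. Hence $\rho$ is decreasing, and
\begin{equation}\label{rho-lower}
\rho(y)\geqslant\pi\mu\geqslant\pi,
\end{equation}
where $\mu$ is the minimal norm of $\Lambda$. In the same way, $\log\Theta_\Lambda$ is a convex function.

Differentiating the relation $\Theta_\Lambda(1/y)=y^{n/2}\,\Theta_\Lambda(y)$ at the point $1$ gives
\begin{equation}\label{symmetry}
-\frac{\Theta_\Lambda'(1)}{\Theta_\Lambda(1)}=\frac n4,
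\qquad\text{that is,}\qquad
\rho(1)=\frac n4\left(1+\frac1{\varphi(1)}\right).
\end{equation}
In particular,
\begin{equation}\label{equivalence}
\varphi(1)\leqslant\frac n{12}
\qquad\text{if and only if}\qquad
\rho(1)\geqslant\frac n4+3.
\end{equation}

\begin{lemma}\label{basic}
For all $h\in\mathbb R_+$ we have
\[
-\frac{\Theta_\Lambda(1+h)}{\Theta_\Lambda'(1+h)}
\geqslant\frac4n+\frac{e^{\pi h}-1}{\pi\,\varphi(1)}.
\]
\end{lemma}

\begin{proof}
Write $r=\rho(1+h)$, so that $\pi\leqslant r\leqslant\rho(1)$. As $\rho$ is decreasing,
\[
\varphi(1+h)=\varphi(1)\exp\Biggl(-\int\limits_1^{1+h}\rho(y)\,\mathrm dy\Biggr)
\leqslant\varphi(1)\,e^{-rh}.
\]
Therefore
\[
-\frac{\Theta_\Lambda(1+h)}{\Theta_\Lambda'(1+h)}
=\frac1r\left(1+\frac1{\varphi(1+h)}\right)
\geqslant\frac1r\left(1+\frac1{\varphi(1)}\right)+\frac{e^{rh}-1}{r\,\varphi(1)}.
\]
By \eqref{symmetry}, the first term on the right equals $4\rho(1)/(nr)$, which is at least $4/n$. The second term increases with $r$, so it is at least its value at $r=\pi$.
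\end{proof}

\section{Conjecture of Belfiore and Sol\'e}\label{conjecture}

The conjecture from \cite{BS,OSB} reads as follows.

\begin{conjecture}[Belfiore and Sol\'e]\label{BS}
The secrecy function of a unimodular lattice has a global maximum at the point $1$.
\end{conjecture}

\noindent
Let us call $\Xi_\Lambda$ \emph{unimodal} if it is strictly increasing in $\left]0,1\right]$ and strictly decreasing in $\left[1,\infty\right[$. By the symmetry of $\Xi_\Lambda$, the second property implies the first. If $\Xi_\Lambda$ is unimodal, then $\Lambda$ satisfies Conjecture \ref{BS}. Since $\Xi_\Lambda(y)\longrightarrow1$ as $y\longrightarrow\infty$, we then also have $\Theta_\Lambda<\vartheta_3^n$ everywhere.

\begin{theorem}\label{criterion}
Let $\Lambda$ be a unimodular lattice of dimension $n$ with $\Theta_\Lambda(1)\leqslant1+n/12$. Then $\Xi_\Lambda$ is unimodal.
\end{theorem}

The proof needs an estimate for the logarithmic derivative of $\vartheta_3$, which is postponed to Section \ref{technical}.

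\begin{proof}
Let $y=1+h$ with $h\in\mathbb R_+$. Lemma \ref{basic}, the assumption $\varphi(1)\leqslant n/12$ and Lemma \ref{theta-derivative} below give
\[
-\frac{\Theta_\Lambda(y)}{\Theta_\Lambda'(y)}
\geqslant\frac1n\left(4+\frac{12}\pi\left(e^{\pi h}-1\right)\right)
>-\frac{\vartheta_3(y)}{n\,\vartheta_3'(y)}>0.
\]
Taking reciprocals, we obtain
\[
\frac{\Xi_\Lambda'(y)}{\Xi_\Lambda(y)}
=n\,\frac{\vartheta_3'(y)}{\vartheta_3(y)}-\frac{\Theta_\Lambda'(y)}{\Theta_\Lambda(y)}<0.\qedhere
\]
\end{proof}

\begin{remark}
The number $12$ cannot be replaced by $11$, because $\vartheta_3(1)=1.0864\ldots<1+1/11$ and $\Xi_{\mathbb Z}$ is constant.
\end{remark}

\section{Small dimensions}\label{small}

Here we use the polynomial method of Ernvall-Hyt\"onen \cite{EH}. The coefficients of the polynomial are estimated through the number of roots and the shadow, which are also the tools used by Kominers \cite{K1} for the inequality $\Xi_\Lambda\geqslant1$ in the same dimensions.

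Let $q=e^{-\pi y}$, and put
\[
\vartheta_2(y)=\sum_{k\in\mathbb Z}q^{(k+1/2)^2},\qquad
\vartheta_4(y)=\sum_{k\in\mathbb Z}(-1)^kq^{k^2},\qquad
\lambda=\frac{\vartheta_2^4}{\vartheta_3^4}=1-\frac{\vartheta_4^4}{\vartheta_3^4}.
\]
As $y$ runs through $\left[1,\infty\right[$, the function $\lambda$ decreases strictly from $1/2$ towards $0$, and so
\[
z=\frac{\lambda\,(1-\lambda)}{16}=q-24\,q^2+\ldots
\]
decreases strictly from $1/64$ towards $0$. We need the following classical facts from \cite[Chapter 7]{SPLAG} and \cite{CS}. The theta function of $\Lambda$ has the form
\[
\Theta_\Lambda=\vartheta_3^n\,P(z),\qquad P(z)=\sum_{0\leqslant j\leqslant n/8}a_j\,z^j,\qquad a_0=1.
\]
The shadow of $\Lambda$ consists of the vectors $w/2$ with $w\in\Lambda$ and $w\cdot v\equiv\|v\|^2\pmod 2$ for all $v\in\Lambda$, and its theta function is
\begin{equation}\label{shadow}
\sum_{0\leqslant j\leqslant n/8}\left(-\frac1{16}\right)^ja_j\,\vartheta_4^{8j}(2y)\,\vartheta_2^{n-8j}(y).
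\end{equation}
If $\Lambda$ is even, then $8\mid n$, and $\Theta_\Lambda$ is a linear combination of the products $E_4^{n/8-3j}\Delta^j$ with $0\leqslant j\leqslant n/24$, where
\begin{equation}\label{level-one}
\begin{aligned}
E_4&=\vartheta_3^8\,(1-16z)=1+240\,q^2+2160\,q^4+\ldots,\\
\Delta&=\vartheta_3^{24}\,z^2=q^2-24\,q^4+\ldots
\end{aligned}
\end{equation}

\begin{proposition}\label{upto32}
Let $\Lambda$ be a unimodular lattice of dimension $n\leqslant32$ which is not isometric to $\mathbb Z^n$. Then $\Xi_\Lambda$ is unimodal.
\end{proposition}

\begin{proof}
A vector of norm $1$ spans an orthogonal summand, whose removal does not change the secrecy function. So we may assume that $\Lambda$ has no such vectors. Since $\Xi_\Lambda=1/P(z)$, the claim follows whenever $P'<0$ in $\left[0,1/64\right]$.

Let $N$ be the number of roots of $\Lambda$, that is, of vectors of norm $2$. They form a root system with components of types $A$, $D$ and $E$. The size of a component is its rank times its Coxeter number. The latter is $k+1$ for $A_k$, it is $2k-2$ for $D_k$, and it is $12$, $18$ and $30$ for $E_6$, $E_7$ and $E_8$.

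If $\Lambda$ is even and $n=32$, then $N\leqslant32\cdot62=1984$ and $\Theta_\Lambda=E_4^4+(N-960)\,E_4\Delta$. In $\left[0,1/64\right]$ we have $0\leqslant2z-48z^2\leqslant5/256$, and so
\[
P'(z)=-64\,(1-16z)^3+(N-960)\,(2z-48z^2)\leqslant-27+20<0.
\]

In the remaining cases $P$ has degree at most $3$. Indeed, for an odd lattice of dimension $32$ the shadow does not contain the origin, and \eqref{shadow} gives $a_4=0$. When $n\geqslant24$, the coefficient of $q^{(n-24)/4}$ in \eqref{shadow} is then $-2^{n-36}a_3$, so that $a_3\leqslant0$. Comparing the coefficients of $q$ and $q^2$ in $\Theta_\Lambda$ gives
\[
a_1=-2n\qquad\text{and}\qquad a_2=N+2n\,(n-23).
\]
Thus $P'(z)\leqslant-2n+2a_2z$, and this is negative in $\left[0,1/64\right]$ provided that
\begin{equation}\label{few-roots}
N<2n\,(55-n).
\end{equation}
If there is no component $D_k$ with $k\geqslant24$, then $N\leqslant44n$ and \eqref{few-roots} holds. If there is one with $24\leqslant k\leqslant26$, then \eqref{few-roots} holds as well: a root system of the above kind and of rank $j$ has at most $4j^2$ elements, and so
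\[
N\leqslant2k\,(k-1)+4\,(32-k)^2\leqslant1444<1472\leqslant2n\,(55-n).
\]

Suppose finally that there is a component $D_k$ with $k\geqslant27$, and let $M$ be the intersection of $\Lambda$ with its real span. This is an integral lattice between $D_k$ and $D_k^\ast$ without vectors of norm $1$. Hence either $M=D_k$, or $4\mid k$ and $M$ is isometric to the unimodular lattice $D_k^+$. The lattice $K=\Lambda\cap M^\perp$ has dimension at most $5$, and we recall that all unimodular lattices of such dimensions are cubic.

Assume that $M=D_k$. As $M$ is primitive in the unimodular lattice $\Lambda$, the lattice $K$ has determinant $4$, and $\Lambda$ projects onto $D_k^\ast$. So $e_1+u\in\Lambda$ for some $u\in K^\ast$, where $e_1\in D_k^\ast$ is the first coordinate vector. Here $\|u\|^2\in\mathbb Z$, $u\notin K$ and $2u\in K$. Therefore $K\cup(K+u)$ is unimodular and contains a vector of norm $1$. This vector is not in $K$, so we may take $\|u\|=1$. But then $e_1+u$ is a root which is neither in the span of $D_k$ nor orthogonal to it, a contradiction.

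Hence $M$ is isometric to $D_k^+$ and $\Lambda=M\oplus K$. Now $K$ is cubic and has no vectors of norm $1$, so $K=\{0\}$. We conclude that
\[
\frac1{\Xi_\Lambda}=\frac{\vartheta_2^k+\vartheta_3^k+\vartheta_4^k}{2\,\vartheta_3^k}
=\frac{1+\lambda^{k/4}+(1-\lambda)^{k/4}}2,
\]
and this increases strictly as $\lambda$ decreases from $1/2$ to $0$.
\end{proof}

\section{Extremal lattices}\label{extremal}

The condition of Theorem \ref{criterion} holds automatically when the lattice has no short vectors.

\begin{theorem}\label{minimum}
Let $\Lambda$ be a unimodular lattice of dimension $n$ and minimal norm $\mu\geqslant(n+12)/4\pi$. Then $\Xi_\Lambda$ is unimodal.
\end{theorem}

\begin{proof}
By \eqref{rho-lower} we have $\rho(1)\geqslant n/4+3$, and the claim follows from \eqref{equivalence} and Theorem~\ref{criterion}.
\end{proof}

A unimodular lattice is called extremal if its minimal norm is $2\lfloor n/24\rfloor+2$. Except in dimension $23$, the minimal norm cannot be larger than this \cite{RS}.

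\begin{theorem}\label{extremal-theorem}
The secrecy function of every extremal even unimodular lattice is unimodal. The same holds for every extremal odd unimodular lattice of dimension $n\geqslant216$.
\end{theorem}

\begin{proof}
Write $n=24m+k$ with $0\leqslant k\leqslant23$. For $\mu=2m+2$ the condition of Theorem \ref{minimum} becomes
\begin{equation}\label{residue}
k\leqslant(8\pi-24)\,m+8\pi-12,
\end{equation}
and the right-hand side is larger than $1.13\,m+13.13$. So \eqref{residue} holds for all $k$ when $m\geqslant9$, which gives the second claim. For an even lattice we have $k\in\{0,8,16\}$, and \eqref{residue} holds unless $n\in\{16,40,64\}$.

The case $n=16$ is covered by Proposition \ref{upto32}. In the other two cases, extremality and \eqref{level-one} force the theta function to be
\[
E_4^5-1200\,E_4^2\,\Delta
\qquad\text{and}\qquad
E_4^8-1920\,E_4^5\,\Delta+627840\,E_4^2\,\Delta^2,
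\]
respectively. At the point $y=1$ we have $z=1/64$, so that $\Delta=E_4^3/1728$ and $E_4=\frac34\,\vartheta_3^8(1)<\frac32$. The two values of $\Theta_\Lambda(1)$ are therefore smaller than
\[
\left(\frac32\right)^5\left(1-\frac{1200}{1728}\right)<3
\qquad\text{and}\qquad
\left(\frac32\right)^8\left(1-\frac{1920}{1728}+\frac{627840}{1728^2}\right)<3,
\]
and Theorem \ref{criterion} applies.
\end{proof}

\section{Typical and optimal lattices}\label{typical}

By a genus we mean the finite set of isometry classes of either the odd or the even unimodular lattices of a given dimension $n$. We weight a class $\Lambda$ by its mass $1/|\operatorname{Aut}\Lambda|$, and denote the resulting mean value by $\langle\,\cdot\,\rangle$.

Siegel's theorem \cite{Siegel} says that, for $n\geqslant5$, the mean of $\Theta_\Lambda$ is the Eisenstein series of weight $n/2$ attached to the cusp at infinity. The group is the full modular group in the even case and the theta group in the odd case. In both cases this takes the form
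\[
\left\langle\Theta_\Lambda(y)\right\rangle
=1+\sum_{c=1}^\infty\sum_{d\in\mathbb Z}\frac{\varepsilon(c,d)}{(ciy+d)^{n/2}},
\]
where each $\varepsilon(c,d)$ is zero or a root of unity. For $n\geqslant32$ it follows that
\begin{equation}\label{mean-one}
\left\langle\varphi(1)\right\rangle
\leqslant\sum_{c=1}^\infty\sum_{d\in\mathbb Z}\frac1{(c^2+d^2)^8}
\leqslant1+\frac2{2^8}+\sum_{m=4}^\infty\frac{2\sqrt m}{m^8}<1.01
\end{equation}
and
\begin{equation}\label{mean-two}
2^{n/2}\left\langle\varphi(2)\right\rangle
\leqslant\sum_{c=1}^\infty\sum_{d\in\mathbb Z}\frac{4^8}{(4c^2+d^2)^8}
\leqslant1+2\left(\frac45\right)^8+\frac2{2^8}+\sum_{m=13}^\infty\frac{4^8\sqrt m}{m^8}<1.35.
\end{equation}
Here we have used the fact that each admissible value of $c$ gives at most two representations of $m$. In view of Proposition \ref{upto32}, only the dimensions $n\geqslant33$ are of interest.

\begin{theorem}\label{almost-all}
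In a genus of unimodular lattices of dimension $n\geqslant33$, the lattices whose secrecy function is not unimodal carry less than the proportion
\[
10\left(\frac e4\right)^{n/4}<10\cdot0.91^n
\]
of the total mass.
\end{theorem}

\begin{proof}
If $\Xi_\Lambda$ is not unimodal, then $\varphi(1)>n/12$ by Theorem \ref{criterion}, and so $\rho(1)<n/4+3$ by \eqref{equivalence}. Since $\rho$ is decreasing, we get
\[
\varphi(2)\geqslant\varphi(1)\,e^{-\rho(1)}>\frac n{12}\,e^{-n/4-3}.
\]
By Markov's inequality and \eqref{mean-two}, the proportion of such lattices is at most
\[
\frac{12\,e^{n/4+3}}n\cdot1.35\cdot2^{-n/2}
<\frac{326}n\left(\frac e4\right)^{n/4}<10\left(\frac e4\right)^{n/4}.\qedhere
\]
\end{proof}

A counterexample to Conjecture \ref{BS} would matter most in coding if its secrecy gain were better than that of all other lattices. The next theorem rules this out.

\begin{theorem}\label{optimal}
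Let $\Lambda$ be a unimodular lattice of dimension $n\geqslant33$ with $\chi_\Lambda\geqslant\frac25\,\vartheta_3^n(1)$. Then $\Xi_\Lambda$ is unimodal.

Consequently, in every genus of unimodular lattices of any dimension, the lattices with the largest secrecy gain satisfy Conjecture \ref{BS}, and they are exactly the lattices for which $\Theta_\Lambda(1)$ is smallest.
\end{theorem}

\begin{proof}
Since $\frac25\,\vartheta_3^n(1)>1$, the supremum $\chi_\Lambda$ is attained, and by symmetry it is attained at a point $1+h$ with $h\geqslant0$. With the notation $D(h)=\log\vartheta_3(1)-\log\vartheta_3(1+h)$, the assumption says that
\[
\log\Theta_\Lambda(1+h)+n\,D(h)\leqslant\log\frac52.
\]
Both terms on the left are nonnegative. In particular, $D(h)\leqslant\frac1{33}\log\frac52<\frac1{31}$, and Lemma \ref{theta-drop} below gives $h\leqslant\frac{31}6\,D(h)$. By the convexity of $\log\Theta_\Lambda$ and \eqref{symmetry},
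\[
\log\Theta_\Lambda(1)\leqslant\log\Theta_\Lambda(1+h)+\frac{nh}4
\leqslant\frac{31}{24}\log\frac52<1.19<\log\frac{15}4\leqslant\log\left(1+\frac n{12}\right).
\]
The first claim now follows from Theorem \ref{criterion}.

For $n\leqslant32$ the second claim is immediate from Proposition \ref{upto32}, as $\Xi_{\mathbb Z^n}$ is constant. For $n\geqslant33$, let $\Lambda$ maximize the secrecy gain in the genus, and let $\Lambda_0$ minimize the value of the theta function at the point $1$. By \eqref{mean-one} we have $\Theta_{\Lambda_0}(1)<2.01$, and so $\chi_\Lambda\geqslant\Xi_{\Lambda_0}(1)>\frac25\,\vartheta_3^n(1)$. Thus $\Xi_\Lambda$ is unimodal, and
\[
\chi_\Lambda=\Xi_\Lambda(1)\leqslant\Xi_{\Lambda_0}(1)\leqslant\chi_{\Lambda_0}\leqslant\chi_\Lambda.
\]
Equality holds throughout, so each of $\Lambda$ and $\Lambda_0$ solves both extremal problems.
\end{proof}

\section{Technical lemmas on $\vartheta_3$}\label{technical}

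It remains to prove the two estimates used for Theorems \ref{criterion} and \ref{optimal}.

\begin{lemma}\label{theta-derivative}
For all $h\in\mathbb R_+$ we have
\[
-\frac{\vartheta_3(1+h)}{\vartheta_3'(1+h)}<4+\frac{12}\pi\left(e^{\pi h}-1\right).
\]
\end{lemma}

\begin{proof}
Let $R=-\vartheta_3/\vartheta_3'$. Applying \eqref{symmetry} to the lattice $\mathbb Z$ gives $R(1)=4$, and so it suffices to show that $R'(y)<12\,e^{\pi(y-1)}$ for $y\geqslant1$.

For such $y$ we have $q=e^{-\pi y}<1/23$. In the series $\sum_{k\geqslant2}k^4q^{k^2}$ the ratio of two consecutive terms is at most $(3/2)^4q^5<10^{-6}$, and the same bound holds for $\sum_{k\geqslant2}q^{k^2}$. Hence
\[
\vartheta_3(y)<1+2q+3q^4,\qquad
-\vartheta_3'(y)>2\pi q,\qquad
\vartheta_3''(y)<2\pi^2\left(q+17q^4\right).
\]
It follows that
\[
R'(y)=\frac{\vartheta_3(y)\,\vartheta_3''(y)}{\left(\vartheta_3'(y)\right)^2}-1
<\frac{(1+2q+3q^4)\,(1+17q^3)-2q}{2q}
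<\frac{1+19q^3}{2q}<0.501\,e^{\pi y}.
\]
Since $0.501\,e^\pi<11.6$, the lemma is proved.
\end{proof}

\begin{lemma}\label{theta-drop}
Let $h\geqslant0$, and write $D(h)=\log\vartheta_3(1)-\log\vartheta_3(1+h)$. If $D(h)\leqslant1/31$, then $h\leqslant\frac{31}6\,D(h)$.
\end{lemma}

\begin{proof}
The function $D$ is increasing and concave, and $D(0)=0$. The bounds $1+2q<\vartheta_3(y)<1+2q+3q^4$ give $\vartheta_3(1)>1.0864$ and $\vartheta_3(7/6)<1.0513$, so that
\[
D\!\left(\frac16\right)>\log1.0333>\frac1{31}.
\]
Thus the assumption forces $h<1/6$, and concavity gives $D(h)\geqslant6h\,D(1/6)\geqslant6h/31$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} J.-C. Belfiore and F. Oggier, \emph{Secrecy gain: a wiretap lattice code design}, Proc. International Symposium on Information Theory and its Applications, 2010.

\bibitem{BS} J.-C. Belfiore and P. Sol\'e, \emph{Unimodular lattices for the Gaussian wiretap channel}, Proc. IEEE Information Theory Workshop, 2010.

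\bibitem{BL} M. F. Bollauf and H.-Y. Lin, \emph{On the maximum theta series over unimodular lattices}, preprint, 2024.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{A new upper bound for the minimum of an integral lattice of determinant $1$}, Bull. Amer. Math. Soc. 23 (1990), 383--387.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem{EH} A.-M. Ernvall-Hyt\"onen, \emph{On a conjecture by Belfiore and Sol\'e on some lattices}, IEEE Trans. Inform. Theory 58 (2012), 5950--5955.

\bibitem{K1} S. D. Kominers, \emph{A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank $32$}, arXiv:2606.01347.

\bibitem{K2} S. D. Kominers, \emph{Majorization and Gaussian-mass maximality for Construction-A lattices from binary self-dual codes}, arXiv:2606.03482.

\bibitem{LO} F. Lin and F. Oggier, \emph{A classification of unimodular lattice wiretap codes in small dimensions}, IEEE Trans. Inform. Theory 59 (2013), 3295--3303.

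\bibitem{OSB} F. Oggier, P. Sol\'e and J.-C. Belfiore, \emph{Lattice codes for the wiretap Gaussian channel: construction and analysis}, IEEE Trans. Inform. Theory 62 (2016), 5690--5708.

\bibitem{Pinchak} J. Pinchak, \emph{Wiretap codes: families of lattices satisfying the Belfiore--Sol\'e secrecy function conjecture}, Proc. IEEE International Symposium on Information Theory, 2013.

\bibitem{RS} E. M. Rains and N. J. A. Sloane, \emph{The shadow theory of modular and unimodular lattices}, J. Number Theory 73 (1998), 359--389.

\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. 199 (2024), 1--49.

\bibitem{SDS} M. Shi, X. Dai and P. Sol\'e, \emph{Gaussian mass inequalities for lattices}, arXiv:2611.19749.

\bibitem{Siegel} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935), 527--606.

\end{thebibliography}

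\end{document}
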